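\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\mad}{mad}

\begin{document}

\title[Thresholds for graphs of small bandwidth]{Thresholds for all graphs of bounded degree and small bandwidth in randomly augmented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-vertex graph with minimum degree at least $(\frac k{k+1}+\eps)n$, and let $H$ be any $n$-vertex graph of bounded degree and small bandwidth. We ask how many random edges must be added to $G$ to create a copy of $H$. We show that the Tur\'an graph $T_{k+1}(n)$ is the worst host: an edge probability that suffices for it suffices for $G$, up to a factor $O(\log n)$. We also determine this probability, up to logarithmic factors, by an optimisation over the partitions of $V(H)$ into $k+1$ parts. For an arbitrary minimum degree $\alpha n$ we prove that probability $n^{-2/((1-\alpha)\Delta+15)}$ suffices for all such $H$ of maximum degree $\Delta$. Apart from the constant $15$, this is best possible.
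\end{abstract}

\maketitle

\section{Introduction}

A graph has \emph{bandwidth} at most $b$ if its vertices can be labelled $1,2,\dots$ so that the labels of adjacent vertices differ by at most $b$. We write $\cH(n,\Delta,\beta)$ for the family of $n$-vertex graphs with maximum degree at most $\Delta$ and bandwidth at most $\beta n$. For large $n$ and $\Delta$ it contains powers of Hamiltonian cycles, tilings, boxes in lattices, and all planar graphs of bounded degree~\cite{BPTW}.

Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} proved that, for large $n$, minimum degree $\frac k{k+1}n$ forces the $k$-th power of a Hamiltonian cycle. The Bandwidth Theorem of B\"ottcher, Schacht, and Taraz~\cite{BST} identifies the general principle behind this: minimum degree $(\frac k{k+1}+\eps)n$ forces every $(k+1)$-colourable member of $\cH(n,\Delta,\beta)$, provided $\beta$ is small.

If $H$ needs more colours, one may try to supply the missing edges at random. This model goes back to Bohman, Frieze, and Martin~\cite{BFM}. Following~\cite{DRRS}, and in part independently of~\cite{NT}, Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht~\cite{ADRRS} showed that if $\delta(G)\ge(\frac k{k+1}+\eps)n$, $\ell\ge r(r+1)$, and $p\ge Cn^{-2/\ell}$, then $G\cup G(n,p)$ is likely to contain the $(k\ell+r)$-th power of a Hamiltonian cycle. In many cases this is optimal. Antoniuk, Dudek, and Ruci\'nski treated all powers for $k=1$ in~\cite{ADR1} and obtained close bounds for $k\ge2$ in~\cite{ADR2}. Thresholds are also known for clique factors~\cite{HMT,AKRT} and for the square of a Hamiltonian cycle~\cite{BPSS}. General graphs of bounded degree were studied in~\cite{BMPP}, for an arbitrarily small linear minimum degree.

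Our aim is to find the principle behind the thresholds at minimum degree just above $\frac k{k+1}n$, as the Bandwidth Theorem does for $p=0$. Let $\emb(S,F)$ be the number of embeddings (injective homomorphisms) of $S$ into $F$, and let $v_S$ and $e_S$ be the numbers of vertices and edges of $S$.

\begin{dfn}\label{def:q}
Given $n$ and a graph $F$ with at most $n$ vertices, let
\[
q(F)=\max_S\left(\frac{\emb(S,F)}{n^{v_S}}\right)^{1/e_S},
\]
where $S$ ranges over the connected graphs with at least one edge. For a graph $H$ with at most $n$ vertices, let $q_t(H)$ be the minimum of $q(H[X_1]\cup\dots\cup H[X_t])$ over all partitions of $V(H)$ into $t$ possibly empty sets.
\end{dfn}

By Markov's inequality, $G(n,p)$ is unlikely to contain $F$ when $p=o(q(F))$. We write \emph{a.a.s.}\ for ``with probability tending to one as $n\to\infty$, uniformly over the graphs in question''. A set of vertices is \emph{scattered} if any two of its members are at distance at least three. Here is our main result.

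\begin{thm}\label{thm:main}
For all integers $k,\Delta\ge1$ and every $\eps>0$ there are $\beta,C>0$ with the following property. Let $H\in\cH(n,\Delta,\beta)$ and let $G$ be an $n$-vertex graph with $\delta(G)\ge(\frac k{k+1}+\eps)n$. Then a.a.s.\ $H\subseteq G\cup G(n,p)$, provided that one of the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item $p\ge Cp_0\log n$, where $p_0$ satisfies $\PP\big(H\subseteq T_{k+1}(n)\cup G(n,p_0)\big)\ge\frac12$.
\item $p\ge Cq_{k+1}(H-Z)\log n$, where $Z$ is a possibly empty scattered set of at most $\beta n$ vertices of $H$.
\end{enumerate}
\end{thm}

Since $q_{k+1}(H)=0$ exactly when $\chi(H)\le k+1$, part (b) contains the Bandwidth Theorem. For the converse, let $G_\eta$ be the join of a clique on $\lfloor\eta n\rfloor$ vertices with the $(k+1)$-partite Tur\'an graph on the remaining vertices. Then $G_0=T_{k+1}(n)$ and $\delta(G_\eta)\ge\frac{k+\eta}{k+1}n-2$.

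\begin{thm}\label{thm:lower}
Fix $k,\Delta\ge1$ and $0\le\eta<1$. Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$, and suppose that $q_{k+1}(H-U)\ge q>0$ for every set $U$ of at most $\eta n$ vertices. If $p=o(q/\log n)$, then a.a.s.\ $H\not\subseteq G_\eta\cup G(n,p)$.
\end{thm}

Thus, for every $H\in\cH(n,\Delta,\beta)$ and up to logarithmic factors, probability $q_{k+1}(H)$ is sufficient above the minimum degree of the Tur\'an graph and necessary at it.

To make this explicit, let $m_1(F)$ be the maximum of $e_S/(v_S-1)$ over the subgraphs $S$ of $F$ with an edge, and $0$ if there are none. Let $d_t(H)$ be the minimum of $\max_im_1(H[X_i])$ over all partitions of $V(H)$ into $t$ sets.

\begin{cor}\label{cor:dens}
In Theorem~\ref{thm:main} it suffices that $p\ge Cn^{-1/d}\log n$, where $d>0$ and
\begin{enumerate}[label=\upshape(\roman*)]
\item $d\ge d_{k+1}(H)$, or
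\item $d=\frac12\lceil\frac{\Delta+1}{k+1}\rceil$, or
\item $d=\frac{m_1(H)}{k+1}+\frac12$, or
\item $d=\frac32$ and $H$ is planar.
\end{enumerate}
\end{cor}

For small $\eps$ and $\Delta>k$, the exponent in (ii) is best possible, and the term $\frac12$ in (iii) cannot be lowered below $\frac k{2k+2}$ (see Section~\ref{sec:lower}). In $G(n,p)$ alone the corresponding probability is $n^{-1/m_1(H)}\log n$. So (iii) says that the dense graph raises this probability to roughly its $(k+1)$-st power, whatever $H$ is. For graphs that look the same everywhere we get the exact exponent in the limit $\eps\to0$.

\begin{cor}\label{cor:lattice}
Let $k\ge1$, let $L$ be an infinite graph of bounded degree, and suppose that $d=\sup_Bd_{k+1}(B)$ is positive, where $B$ ranges over the finite subgraphs of $L$. Let $H_n\subseteq L$ be $n$-vertex graphs of bandwidth $o(n)$ which contain $\Omega(n)$ disjoint copies of each such $B$.
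\begin{enumerate}[label=\upshape(\alph*)]
\item For every $\eps>0$ there is $C$ such that a.a.s.\ $H_n\subseteq G\cup G(n,p)$ whenever $\delta(G)\ge(\frac k{k+1}+\eps)n$ and $p\ge Cn^{-1/d}\log n$.
\item For every $\mu>0$ there is $\eps>0$ such that the conclusion of \textup{(a)} fails for $p=n^{-1/d-\mu}$.
\end{enumerate}
\end{cor}

This applies, for instance, to cubes in any fixed power of the lattice $\mathbb Z^D$. Our last result concerns an arbitrary linear minimum degree.

\begin{thm}\label{thm:alpha}
For all $\alpha\in(0,1)$ and $\Delta\ge1$ there is $\beta>0$ such that if $H\in\cH(n,\Delta,\beta)$, $\delta(G)\ge\alpha n$, and
\[
p\ge n^{-2/((1-\alpha)\Delta+15)},
\]
then a.a.s.\ $H\subseteq G\cup G(n,p)$. If $(1-\alpha)\Delta\ge1$, the statement is false with $0$ in place of $15$.
\end{thm}

Combining spread embeddings with the theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP} is an approach of Pham, Sah, Sawhney, and Simkin~\cite{PSSS}. Nenadov and Pham~\cite{NP} used it for powers of cycles in randomly augmented graphs, and we rely on their spread blow-up lemma. It was used in~\cite{ABKN} for the Sauer--Spencer theorem. We prove a spread version of the Bandwidth Theorem (Theorem~\ref{thm:spread}), following the division of labour in~\cite{BST}, but assigning the parts of $H$ to cliques of the reduced graph at random. A robust Bandwidth Theorem of a different kind appears in~\cite{ABHKP}. The proof of Theorem~\ref{thm:alpha} adds a repair procedure, in which the local moves of Lov\'asz~\cite{L} are controlled by a potential that ignores sparse regions.

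\section{Random graphs}

A random injection $\varphi$ is \emph{$\sigma$-spread} if, for all $j$, all distinct $x_1,\dots,x_j$, and all $y_1,\dots,y_j$, the probability that $\varphi(x_i)=y_i$ for every $i$ is at most $\sigma^j$. We use the main result of~\cite{FKNP} in the following form (see also~\cite{Bell}).

\begin{thm}[\cite{FKNP}]\label{thm:fknp}
There is an absolute constant $K$ with the following property. Let $A$ be a random subgraph of $K_n$ with $\PP(S\subseteq A)\le q^{e_S}$ for all $S\subseteq K_n$. If $p\ge Kq\log n$, then a.a.s.\ $G(n,p)$ contains a graph from the support of $A$.
\end{thm}

Below, $H\setminus F$ is obtained from $H$ by deleting the edges of $F$.

\begin{lemma}\label{lem:transfer}
Let $G$ and $H$ be $n$-vertex graphs, $C\ge1$, and $q\ge0$. Let $F$ be a random subgraph of $H$ such that
\begin{equation}\label{eq:emb}
\EE\emb(S,F)\le n^{v_S}q^{e_S}
\end{equation}
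for every graph $S$ without isolated vertices. Suppose that for every outcome of $F$ there is a $(C/n)$-spread random embedding of $H\setminus F$ into $G$. If $p\ge KC^2q\log n$, then a.a.s.\ $H\subseteq G\cup G(n,p)$.

For a fixed graph $F$, condition~\eqref{eq:emb} holds with $q=q(F)$.
\end{lemma}

\begin{proof}
Choose $F$, and then the embedding $\varphi$. Let $S\subseteq K_n$ have no isolated vertices. If $S\subseteq\varphi(F)$, then $\varphi^{-1}$ restricts to an embedding of $S$ into $F$. Given $F$, each such embedding arises with probability at most $(C/n)^{v_S}$. Hence
\[
\PP(S\subseteq\varphi(F))\le C^{v_S}q^{e_S}\le(C^2q)^{e_S}.
\]
By Theorem~\ref{thm:fknp}, a.a.s.\ $G(n,p)$ contains $\varphi(F)$ for some outcome $(F,\varphi)$. This $\varphi$ embeds $H$ into $G\cup G(n,p)$. The last assertion holds because $\emb(S,F)$ is at most the product of $\emb(S',F)$ over the components $S'$ of $S$.
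\end{proof}

Let $\mad(F)$ be the largest average degree of a subgraph of $F$, and $0$ if $F$ has no vertices.

\begin{fact}\label{fact:q}
Let $F$ have an edge and maximum degree at most $\Delta\le n$. Then $q(F)\le\Delta n^{-1/m_1(F)}$ and $m_1(F)\le(\mad(F)+1)/2$.
\end{fact}

\begin{proof}
For connected $S\subseteq F$ we have $\emb(S,F)\le n\Delta^{v_S-1}$ and $(v_S-1)/e_S\ge1/m_1(F)$. Thus $q(F)\le(\Delta/n)^{1/m_1(F)}$, and $m_1(F)\ge1$ gives the first bound. For the second, use $e_S\le\binom{v_S}2$ if $v_S\le\mad(F)+1$, and $e_S\le\mad(F)v_S/2$ otherwise.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\Gamma=G(n,p)$. An embedding of $H$ into $G_\eta\cup\Gamma$ splits $V(H)$ into a set $U$, mapped to the clique, and sets $X_1,\dots,X_{k+1}$, mapped to the independent sets of $G_\eta$. The graph $F=\bigcup_iH[X_i]$ is then embedded in $\Gamma$, and $q(F)\ge q$. So some connected $S\subseteq H$ with $e_S\ge1$ satisfies $\emb(S,\Gamma)\ge n^{v_S}q^{e_S}$. For fixed $S$ this has probability at most $(p/q)^{e_S}$, by Markov's inequality.

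We count the isomorphism types of connected $S\subseteq H$ with $j$ edges. There are at most $\binom{j(j+1)/2}{j}\le(3j)^j$ of them. There are also at most $n\Delta^{2j}$, since $S$ is traced by a walk of length $2j$ in $H$. Using the first bound for $j\le\log n$ and the second otherwise, we get at most $(3\Delta^2\log n)^j$ types. The probability that $H\subseteq G_\eta\cup\Gamma$ is therefore at most $\sum_{j\ge1}(3\Delta^2p\log n/q)^j=o(1)$.
\end{proof}

The remaining lower bounds come from clique factors, as in~\cite{HMT}.

\begin{prop}\label{prop:clique}
Let $s\ge2$ be an integer with $(1-\alpha)(\Delta+1)>s-1$, and let $p=o(n^{-2/s})$. There is an $n$-vertex graph $G$ with $\delta(G)\ge\alpha n$ such that a.a.s.\ $G\cup G(n,p)$ does not contain $\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$.
\end{prop}

\begin{proof}
Obtain $G$ from $K_n$ by deleting all edges inside a set $I$ of $\lfloor(1-\alpha)n\rfloor$ vertices. By averaging, $\Omega(n)$ of the cliques would have at least $s$ vertices in $I$. But the expected number of copies of $K_s$ in $G(n,p)$ is $o(n)$.
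\end{proof}

Taking $s=\lfloor(1-\alpha)\Delta\rfloor+1$ proves the last sentence of Theorem~\ref{thm:alpha}. Taking $s=\lceil\frac{\Delta+1}{k+1}\rceil$ and $\alpha$ slightly above $\frac k{k+1}$ shows that the exponent in Corollary~\ref{cor:dens}(ii) is optimal. If $\Delta=(k+1)(s-1)$, then $\frac s2=\frac{m_1(K_{\Delta+1})}{k+1}+\frac k{2k+2}$, which gives the claim made about part (iii).

\section{Outline of the proof of Theorem~\ref{thm:main}}

We deduce Theorem~\ref{thm:main} from the following result.

\begin{thm}\label{thm:spread}
For all $t\ge2$, $\Delta\ge1$, and $\eps>0$ there are $\beta>0$ and $C\ge1$ such that the following holds for large $n$. Let $H\in\cH(n,\Delta,\beta)$ have a scattered set $Z$ with $|Z|\le\beta n$ and $\chi(H-Z)\le t$. Then for every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1t+\eps)n$ there is a $(C/n)$-spread random embedding of $H$ into $G$.
\end{thm}

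Its proof rests on three lemmas. Two of them are used again for Theorem~\ref{thm:alpha}, so we state them in the generality needed there. As usual, a pair $(A,B)$ of disjoint sets is \emph{$\eta$-regular} if the density of $(A',B')$ is within $\eta$ of that of $(A,B)$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eta|A|$, and $|B'|\ge\eta|B|$.

\begin{dfn}
An \emph{$(\eta,d,J)$-frame} in an $n$-vertex graph $G$ consists of a graph $R$ on $[r]$, disjoint copies of the graph $J$ in $R$ which cover $[r]$ (the \emph{tiles}), and disjoint sets $V_1,\dots,V_r\subseteq V(G)$ (the \emph{clusters}) such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\frac n{2r}\le|V_i|\le\frac{2n}r$, and the sizes of clusters in the same tile differ by at most one;
\item $(V_i,V_j)$ is $\eta$-regular with density at least $d$ for every $ij\in E(R)$;
\item if $ij$ is an edge of a tile, then every vertex of $V_i$ has at least $d|V_j|$ neighbours in $V_j$.
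\end{enumerate}
A homomorphism $\psi$ from a graph $H$ to $R$ is \emph{$\xi$-local} if, for some set $X$ of at most $\xi n$ vertices, it maps every edge of $H-X$ to an edge of a tile.
\end{dfn}

For integers $1\le a<h$, let $J(h,a)$ be the complete multipartite graph on $h$ vertices with $\lfloor h/a\rfloor$ classes of size $a$ and, if $a\nmid h$, one smaller class. Thus $J(t,1)=K_t$.

\begin{lemma}[Frame Lemma]\label{lem:frame}
For all $1\le a<h$ and $\eps>0$ there is $d>0$ such that for every $\eta>0$ there is $M$ with the following property. Every large $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac ah+\eps)n$ has an $(\eta,d,J(h,a))$-frame with $2h/\eps\le r\le M$ and $\delta(R)\ge(1-\frac ah+\frac\eps2)r$, whose clusters have equal sizes and cover at least $(1-\eta)n$ vertices. If $a=1$, we may require instead of equal sizes that the clusters cover $V(G)$.
\end{lemma}

\begin{lemma}[Embedding Lemma]\label{lem:embed}
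For all $J$, $\Delta$, and $d>0$ there is $\eta>0$ such that for every $r$ there are $\xi>0$ and $C\ge1$ with the following property. Let a large $n$-vertex graph $G$ have an $(\eta,d,J)$-frame with $r$ clusters. Let $H$ have maximum degree at most $\Delta$, and let $\psi\colon H\to R$ be a $\xi$-local homomorphism with $|\psi^{-1}(i)|\le|V_i|$ for all $i$. Then there is a $(C/n)$-spread random embedding of $H$ into $G$.
\end{lemma}

\begin{lemma}[Routing Lemma]\label{lem:route}
For all $t\ge2$, $\Delta$, $\eps>0$, $r\ge2t/\eps$, and $\xi>0$ there is $\beta>0$ such that the following holds for large $n$. Consider a frame with $J=K_t$ in an $n$-vertex graph, whose $r$ clusters cover all vertices and which satisfies $\delta(R)\ge(1-\frac1t+\frac\eps2)r$. Let $H\in\cH(n,\Delta,\beta)$ have a scattered set $Z$ with $|Z|\le\beta n$ and $\chi(H-Z)\le t$. Then there is a $\xi$-local homomorphism $\psi\colon H\to R$ with $|\psi^{-1}(i)|=|V_i|$ for all $i$.
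\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Take $d$ from Lemma~\ref{lem:frame} with $h=t$ and $a=1$, then $\eta$ from Lemma~\ref{lem:embed}, and then $M$ from Lemma~\ref{lem:frame}. Choose $\xi$ and $C$ that work in Lemma~\ref{lem:embed} for all $r\le M$, and then $\beta$ that works in Lemma~\ref{lem:route} for all $2t/\eps\le r\le M$. Now apply Lemmas~\ref{lem:frame}, \ref{lem:route}, and~\ref{lem:embed} in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=k+1$. For (b), take a partition of $V(H)\setminus Z$ attaining $q_t(H-Z)$, and let $F$ consist of the edges inside its parts. Theorem~\ref{thm:spread} applies to $H\setminus F$, and Lemma~\ref{lem:transfer} completes the proof.

For (a), let $\Gamma$ be $G(n,p_0)$ conditioned on $H\subseteq T_t(n)\cup G(n,p_0)$. For each outcome fix an embedding of $H$ into $T_t(n)\cup\Gamma$, and let $F$ consist of the edges of $H$ not mapped to edges of $T_t(n)$. Then $\chi(H\setminus F)\le t$, so Theorem~\ref{thm:spread} applies to $H\setminus F$. Moreover,
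\[
\EE\emb(S,F)\le\EE\emb(S,\Gamma)\le2n^{v_S}p_0^{e_S}
\]
for every $S$. So Lemma~\ref{lem:transfer} applies with $q=2p_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dens}]
Part (i) follows from Theorem~\ref{thm:main}(b) and Fact~\ref{fact:q}. In the other cases we bound $d_t(H)$, where $t=k+1$.

For (ii), take a partition into $t$ parts with the fewest edges inside the parts. Every vertex has at most $\lfloor\Delta/t\rfloor$ neighbours in its own part~\cite{L}, so $d_t(H)\le(\lfloor\Delta/t\rfloor+1)/2=d$ by Fact~\ref{fact:q}.

For (iii), we may assume that $H$ has an edge. Then $\mad(H)<2m_1(H)$, and Theorem~\ref{thm:mad} below gives $t$ parts with $\mad<2m_1(H)/t$. Now use Fact~\ref{fact:q}.

For (iv), every planar graph splits into two induced subgraphs with no cycle longer than three~\cite{KRU}. Such subgraphs have $m_1\le\frac32$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
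Part (a) is a case of Corollary~\ref{cor:dens}(i). For (b), choose a finite $B\subseteq L$ such that $d'=d_{k+1}(B)>0$ satisfies $1/d'<1/d+\mu$. Fix $\eta>0$ such that $H_n$ contains $2\eta n$ disjoint copies of $B$ for large $n$. Delete at most $\eta n$ vertices and split the rest into $k+1$ parts. At least $\eta n$ copies of $B$ survive. Each has a connected subgraph $S$ inside one part with $e_S/(v_S-1)\ge d'$, and some $S$ occurs $\Omega(n)$ times. Hence Theorem~\ref{thm:lower} applies with $q=\Omega(n^{-1/d'})$, and we may take $\eps=\eta/(2k+2)$.
\end{proof}

\section{Preliminaries}

We use the degree form of the Regularity Lemma and the standard facts on regular pairs, as presented in~\cite{KS}. We also need four further results.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:hs}
If $t\mid r$, then every $r$-vertex graph with minimum degree at least $(1-\frac1t)r$ has a $K_t$-factor.
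\end{thm}

The next statement is Koml\'os's tiling theorem for $J(h,a)$, whose critical chromatic number is $h/a$.

\begin{thm}[Koml\'os~\cite{K}]\label{thm:komlos}
For all $1\le a<h$ and $\theta>0$, every sufficiently large $r$-vertex graph with minimum degree at least $(1-\frac ah)r$ has disjoint copies of $J(h,a)$ covering all but at most $\theta r$ vertices.
\end{thm}

\begin{thm}[Nenadov and Pham~\cite{NP}]\label{thm:np}
For all $h,\Delta$ and $\delta,\sigma>0$ there are $\eta_1,\beta_1,C_1>0$ such that the following holds for large $N$. Let $J$ be a graph on $[h]$, and let $V_1,\dots,V_h$ be disjoint $N$-sets in a graph $G$. Suppose that for each $ij\in E(J)$ the pair $(V_i,V_j)$ is $\eta_1$-regular and has minimum degree at least $\delta N$. Let $H$ have maximum degree at most $\Delta$, and let $\psi\colon H\to J$ be a homomorphism with $|\psi^{-1}(i)|\le N$ for all $i$. Let $W\subseteq V(H)$ with $|W|\le\beta_1N$, and for $y\in W$ let $W_y\subseteq V_{\psi(y)}$ with $|W_y|\ge\sigma N$. Then there is a $(C_1/N)$-spread random embedding $\varphi$ of $H$ into $G$ with $\varphi(y)\in V_{\psi(y)}$ for all $y$, and $\varphi(y)\in W_y$ for $y\in W$.
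\end{thm}

\begin{thm}[Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP}]\label{thm:mad}
Let $t\ge1$ be an integer and $a>0$. If $\mad(H)<ta$, then $V(H)$ has a partition into $t$ sets, each inducing a graph with $\mad<a$.
\end{thm}

Theorem~\ref{thm:mad} is used only for Corollary~\ref{cor:dens}(iii) and Theorem~\ref{thm:alpha}.

Let $\cK_t(R)$ be the graph whose vertices are the ordered $t$-cliques of $R$, two of them being adjacent if they differ in exactly one coordinate.

\begin{prop}\label{prop:connected}
Let $R$ have $r$ vertices and $\delta(R)>(1-\frac1t)r$. Then any $t$ vertices of $R$ have a common neighbour, and $\cK_t(R)$ is connected.
\end{prop}

\begin{proof}
Every vertex has fewer than $r/t$ non-neighbours, counting itself. This gives the first assertion. We prove the second by induction on $t$, the case $t=1$ being trivial.

Let $t\ge2$. For each vertex $x$ we have $r/t<|N(x)|/(t-1)$, so the induction hypothesis applies to $R[N(x)]$ and $t-1$. Hence all ordered $t$-cliques with first coordinate $x$ lie in one component. By the first assertion, every edge $xx'$ extends to a $(t+1)$-clique $\{x,x',y_2,\dots,y_t\}$. The cliques $(x,y_2,\dots,y_t)$ and $(x',y_2,\dots,y_t)$ are adjacent. As $\delta(R)>r/2$, the graph $R$ is connected, and so is $\cK_t(R)$.
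\end{proof}

\section{Frames and embeddings}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Let $d=\eps/20$ and let $\theta$ be sufficiently small in terms of $\eta$, $\eps$, and $h$. Apply the degree form of the Regularity Lemma with regularity parameter $\theta$, density parameter $3d$, and a sufficiently large lower bound on the number of clusters. We obtain boundedly many clusters of a common size $N$, covering all but $\theta n$ vertices. The reduced graph, whose edges are the $\theta$-regular pairs of density at least $3d$, has relative minimum degree at least $1-\frac ah+\frac34\eps$.

By Theorem~\ref{thm:komlos}, disjoint copies of $J(h,a)$ cover all but a $\theta$-fraction of the clusters. These copies are our tiles. Discard the uncovered clusters and let $R$ be the remaining reduced graph. It has the required minimum degree.

In each cluster, at most $h\theta N$ vertices have fewer than $(3d-\theta)N$ neighbours in some cluster adjacent to it in its tile. Remove $\lceil h\theta N\rceil$ vertices from each cluster, including all of these. Every remaining vertex still has at least $2dN$ neighbours in each such cluster. The set $V_0$ of vertices outside the clusters has size at most $(h+3)\theta n$. Changing a sufficiently small fraction of the vertices of a $\theta$-regular pair of density at least $3d$ leaves it $\eta$-regular with density at least $d$. So we have the first frame.

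Now let $a=1$. Call a tile \emph{good} for $v\in V_0$ if $v$ has at least $2dN$ neighbours in each of its $h$ clusters. If a fraction $g$ of the tiles is good for $v$, then
\[
\Big(1-\frac1h+\eps\Big)n\le\deg(v)\le|V_0|+\frac{h-1+g+2d}h\,n,
\]
so $g\ge\eps$. Assign the vertices of $V_0$ one by one, each to a least loaded good tile. No tile receives more than $h|V_0|/(\eps r)+1$ vertices, which is an arbitrarily small fraction of $N$ when $\theta$ is small. Within each tile, distribute the assigned vertices as evenly as possible among the clusters. The result is a frame covering $V(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $\sigma=(d/2)^\Delta$. Take $\eta_1,\beta_1,C_1$ from Theorem~\ref{thm:np} for the parameters $v_J$, $\Delta$, $d/2$, and $\sigma/2$. Set $\eta=\min\{\eta_1/2,\sigma/(4\Delta)\}$.

By adding isolated vertices to $H$, we may assume that $|\psi^{-1}(i)|=|V_i|$ for all $i$. Let $X$ witness that $\psi$ is $\xi$-local. Add at most $\xi n+1$ vertices of each $\psi^{-1}(i)$ to $X$, so that within each tile the sets $\psi^{-1}(i)\setminus X$ have equal sizes. If $\xi$ is small in terms of $r$, then
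\begin{equation}\label{eq:X}
|X|\le\min\Big\{\frac\sigma4,\frac{\beta_1}{2\Delta}\Big\}\cdot\frac n{2r}.
\end{equation}

We first embed $X$, one vertex at a time. For an unembedded vertex $y$, let $A_y$ be the set of vertices of $V_{\psi(y)}$ adjacent to the images of all embedded neighbours of $y$. To embed $x\in X$, choose uniformly at random an unused vertex of $A_x$ which has at least $\frac d2|A_y|$ neighbours in $A_y$ for every unembedded neighbour $y$ of $x$.

This rule keeps $|A_y|\ge\sigma|V_{\psi(y)}|$ for all $y$. By regularity, each neighbour $y$ rules out at most $\eta|V_{\psi(x)}|$ vertices. So the number of choices for $x$ is at least
\[
(\sigma-\Delta\eta)|V_{\psi(x)}|-|X|\ge\frac{\sigma n}{4r}.
\]
Thus the embedding of $X$ is $\frac{4r}{\sigma n}$-spread.

Now remove the used vertices from the clusters. The clusters of a tile are left with a common size $N\ge n/(4r)$. By~\eqref{eq:X}, the edges of the tile give $2\eta$-regular pairs with minimum degree at least $dN/2$. At most $\Delta|X|\le\beta_1N$ vertices $y\notin X$ have a neighbour in $X$. For each of them, the unused part $W_y$ of $A_y$ has size at least $\sigma N/2$.

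Every edge of $H-X$ is mapped into a tile. We may therefore apply Theorem~\ref{thm:np} to each tile, with independent random choices. Given the embedding of $X$, this yields a $(4rC_1/n)$-spread extension to all of $H$. The lemma follows with $C=4r\max\{1/\sigma,C_1\}$.
\end{proof}

\section{Routing Lemma}

We cut $H$ into intervals and place each interval on a random ordered clique of $R$. Most of these cliques are tiles, but every clique is used. The rarely used cliques allow us to correct the cluster sizes at the end.

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Write $\cK=\cK_t(R)$ and $n_i=|V_i|$. We may assume $\xi<1/2$. Set $\gamma=\xi/2$ and choose further constants
\[
\gamma,\ 1/r\gg\zeta\gg1/m\gg\beta,
\]
with $m$ an integer. Implicit constants depend only on $r$, $t$, and $\Delta$.

\smallskip\noindent\emph{A distribution on cliques.}
Since $\eps r/2\ge t$, deleting any $t$-clique from $R$ leaves minimum degree at least $(1-\frac1t)r$. By Theorem~\ref{thm:hs}, every $t$-clique therefore lies in a $K_t$-factor of $R$. Choose a $t$-clique uniformly at random, extend it to a factor, pick a uniformly random member of that factor, and order it at random. Let $\nu_0$ be the resulting distribution on $\cK$. Each of its coordinates is uniform on $[r]$, and each $K\in\cK$ has probability at least $r^{-t-1}/t!$.

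For a tile $Q$, let $\nu_Q$ be the uniform distribution on its orderings, and let $w_Q=\sum_{i\in Q}n_i/n-\gamma t/r$. These numbers are positive and sum to $1-\gamma$. Put
\[
\nu=\gamma\nu_0+\sum_Qw_Q\nu_Q.
\]
Under $\nu$, each coordinate equals $i$ with probability within $1/n$ of $n_i/n$. The orderings of tiles have total probability at least $1-\gamma$. Every $K\in\cK$ has probability at least $\kappa:=\gamma r^{-t-1}/t!$.

\smallskip\noindent\emph{Assigning intervals.}
Identify $V(H)$ with $[n]$ so that $|x-y|\le\beta n$ for every edge $xy$. Fix a proper colouring $c\colon V(H)\setminus Z\to[t]$ in which colour $1$ is used at least $n/(2t)$ times. Split $[n]$ into intervals $I_1,\dots,I_m$ whose sizes differ by at most one. Choose $K^1,\dots,K^m\in\cK$ independently according to $\nu$.

Let $Y(K,u)$ be the number of vertices of colour $u$ in the intervals $I_j$ with $K^j=K$. It has mean $\nu(K)|c^{-1}(u)|$ and variance at most $4n^2/m$. By Chebyshev's inequality we can fix $K^1,\dots,K^m$ so that
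\begin{equation}\label{eq:Y}
\big|Y(K,u)-\nu(K)|c^{-1}(u)|\big|\le\zeta n\qquad\text{for all }K\in\cK\text{ and }u\in[t].
\end{equation}

\smallskip\noindent\emph{Connecting the intervals.}
Let $b=\lceil3\beta n\rceil$ and $s=r^t$. By Proposition~\ref{prop:connected}, for each $j\ge2$ there is a sequence $K^{j-1}=L^0,L^1,\dots,L^s=K^j$ in $\cK$ whose consecutive terms are equal or adjacent. Divide the first $sb$ vertices of $I_j$ into $s$ segments of length $b$, labelled $L^1,\dots,L^s$. The rest of $I_j$ is one segment, labelled $K^j$. The whole of $I_1$ is one segment, labelled $K^1$. All segments have length at least $b$.

Set $\hat x=z$ if $x$ equals or is adjacent to some $z\in Z$, and $\hat x=x$ otherwise. This is well defined because $Z$ is scattered. Let $K(x)$ be the label of the segment containing $\hat x$. For $x\notin Z$, let $\psi(x)$ be the coordinate of $K(x)$ in position $c(x)$. For $z\in Z$, let $\psi(z)$ be a common neighbour of the $t$ vertices of $K(z)$.

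We check that $\psi$ is a homomorphism. Every neighbour $x$ of $z\in Z$ has $K(x)=K(z)$, so the edges meeting $Z$ are mapped to edges. For any other edge $xy$ we have $|\hat x-\hat y|\le b$, so $K(x)$ and $K(y)$ differ in at most one coordinate. As $c(x)\ne c(y)$, the vertices $\psi(x)$ and $\psi(y)$ are distinct members of one of these two cliques.

\smallskip\noindent\emph{Correcting the sizes.}
Call $x\in I_j$ \emph{plain} if every $y$ equal or adjacent to $x$ satisfies $y\notin Z$ and $K(y)=K^j$. The number of other vertices is $O(m\beta n)$, which is at most $\zeta n$. By~\eqref{eq:Y} and the properties of $\nu$, we have $|\psi^{-1}(i)|=n_i+O(\zeta n)$ for every $i$. Moreover, for every $K\in\cK$ there are at least $\kappa n/(2t)-2\zeta n$ plain vertices $x$ of colour $1$ with $K(x)=K$.

Let $ii'$ be an edge of $R$, and extend it to a clique $\{i,i',y_2,\dots,y_t\}$. A plain vertex $x$ of colour $1$ with $K(x)=(i,y_2,\dots,y_t)$ has all its neighbours mapped to $\{y_2,\dots,y_t\}$. So we may move $x$ from $i$ to $i'$. Vertices of colour $1$ are pairwise non-adjacent, so any collection of such moves leaves $\psi$ a homomorphism.

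Since $R$ is connected, $O(\zeta n)$ moves along paths of $R$ achieve $|\psi^{-1}(i)|=n_i$ for all $i$. As $\zeta\ll\kappa$, each move can use a new vertex.

Finally, let $X$ consist of the vertices that are not plain, the moved vertices, and the intervals $I_j$ for which $K^j$ is not an ordering of a tile. By~\eqref{eq:Y}, $|X|\le\gamma n+O(\zeta n)\le\xi n$. Every edge of $H-X$ is mapped to an edge of a tile, so $\psi$ is $\xi$-local.
\end{proof}

\section{Arbitrary minimum degree}

For general $\alpha$, two new difficulties appear. The parts of $H$ must have prescribed unequal sizes, and the graph of cliques in $R$ need not be connected. We handle both with the \emph{excess}
\[
\Phi_L(F)=\max_{W\subseteq V(F)}\big(2e_{F[W]}-L|W|\big),\qquad L>0.
\]
It is non-negative, and it vanishes exactly when $\mad(F)\le L$.

\begin{lemma}\label{lem:excess}
Let $F$ be a graph and $L>0$.
\begin{enumerate}[label=\upshape(\roman*)]
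\item Every vertex $u$ satisfies $\Phi_L(F)\le\Phi_L(F-u)+\max\{0,2\deg_F(u)-L\}$.
\item If $\mad(F)>L+2$, then some vertex $u$ satisfies $\Phi_L(F-u)\le\Phi_L(F)-L-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), let $T$ induce a subgraph of average degree $\ell=\mad(F)$, and let $u$ have degree at least $\ell$ in $F[T]$. Let $W$ attain $\Phi_L(F-u)$, and put $Y=T\setminus(W\cup\{u\})$.

Since $F[T\setminus Y]$ has average degree at most $\ell$, at least $\ell|Y|/2$ edges of $F[T]$ meet $Y$. At most $|Y|$ of them contain $u$. Hence $W\cup T$ spans at least $(\ell-2)|Y|/2+\ell$ more edges than $W$, and it has $|Y|+1$ more vertices. Therefore
\[
\Phi_L(F)\ge\Phi_L(F-u)+(\ell-2-L)|Y|+2\ell-L\ge\Phi_L(F-u)+L+4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $H$ have $n$ vertices and maximum degree at most $\Delta$, and let $L$ be an integer with $6\le L\le\Delta$. There is a partition $V(H)=A\cup B$ such that $\mad(H[A])\le L+2$, the graph $H[B]$ has maximum degree at most $\Delta-L$, and $|A|\ge(L-5)n/\Delta$.
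\end{lemma}

\begin{proof}
For $L\le j\le\Delta$, let $s_j$ be the maximum of $j|A|-\Phi_j(H[A])$ over all $A\subseteq V(H)$, and let $A_j$ attain it. Clearly $s_\Delta=\Delta n$.

We have $\mad(H[A_j])\le j+2$, for otherwise deleting the vertex from Lemma~\ref{lem:excess}(ii) would increase the objective. Every vertex outside $A_j$ has at least $j$ neighbours in $A_j$, for otherwise adding it would increase the objective, by Lemma~\ref{lem:excess}(i). So $A=A_L$ has the first two required properties.

The bound on $\mad(H[A_j])$ gives $\Phi_j(H[A_j])\le2|A_j|$, and so $s_j\ge(j-2)|A_j|$. Also $\Phi_{j-1}(H[A_j])\le\Phi_j(H[A_j])+|A_j|$. Thus, for $j>L$,
\[
s_{j-1}\ge s_j-2|A_j|\ge\frac{j-4}{j-2}\,s_j.
\]
Multiplying these inequalities, we obtain
\[
L|A_L|\ge s_L\ge\frac{(L-2)(L-3)}{(\Delta-2)(\Delta-3)}\,\Delta n\ge\frac{L(L-5)}\Delta\,n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
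Let $a=\lceil(1-\alpha)\Delta\rceil+1$. We shall find $F^*\subseteq H$ with $\mad(F^*)\le a+12$ and an $O(1/n)$-spread random embedding of $H\setminus F^*$ into $G$. Then $q(F^*)\le\Delta n^{-2/(a+13)}$ by Fact~\ref{fact:q}. Since $a+13<(1-\alpha)\Delta+15$, the theorem follows from Lemma~\ref{lem:transfer}.

If $a\ge\Delta$, take $F^*=H$ and a uniformly random bijection. So let $a<\Delta$ and write $\Delta=ka+b$ with $k\ge1$ and $0\le b<a$. Set $J=J(\Delta,a)$ and $\theta=1/(\Delta^2+1)$.

We have $\delta(G)\ge(1-\frac a\Delta+\frac1\Delta)n$. Take $d$ from Lemma~\ref{lem:frame}, and then $\eta\le\theta/4$ small enough for Lemma~\ref{lem:embed}. Lemma~\ref{lem:frame} gives an $(\eta,d,J)$-frame with $r\le M$ clusters such that
\[
\delta(R)\ge\Big(1-\frac a\Delta\Big)r\qquad\text{and}\qquad|V_i|\ge\Big(1-\frac\theta4\Big)\frac nr\quad\text{for all }i.
\]
Let $\xi$ work in Lemma~\ref{lem:embed} for all $r\le M$. Choose a large integer $m$, and then $\beta$ with $m\beta\Delta\le\min\{\xi,\theta/(2M)\}$.

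\smallskip\noindent\emph{Colouring.}
Let $Z$ be a maximal scattered set in $H$, so that $|Z|\ge\theta n$. Let $H'=H-Z$ and $n'=n-|Z|$. If $b\ge5$, apply Lemma~\ref{lem:split} to $H'$ with $L=ka+5$. Otherwise put $A=V(H')$ and $B=\emptyset$. In both cases $|B|\le bn'/\Delta$, the graph $H'[B]$ has maximum degree less than $a$, and $\mad(H'[A])<k(a+8)$.

By Theorem~\ref{thm:mad} we can split $A$ into $k$ colour classes, each with $\mad<a+8$. If $b>0$, we regard $B$ as a further colour class. The number of colours now equals the number of classes of $J$.

\smallskip\noindent\emph{Assigning intervals.}
Split a bandwidth ordering of $H$ into $m$ intervals of almost equal sizes. For each interval, independently, choose a uniformly random tile and a random bijection from the colours to its classes. Then choose a uniformly random cluster in each class. Map every vertex of $H'$ in the interval to the cluster chosen for its colour, and call the resulting map $\psi$.

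If $b=0$, the bijection is uniform. If $b>0$, it is uniform with probability $\lambda$, and otherwise uniform among the bijections that send $B$ to the small class. Since $|B|\le bn'/\Delta\le n'/(k+1)$, we can choose $\lambda\in[0,1]$ so that
\[
\lambda\frac{n'}{k+1}+(1-\lambda)|B|=\frac{bn'}\Delta.
\]
In both cases $\EE|\psi^{-1}(i)|=n'/r$ for every $i$, and the variance is at most $4n^2/m$. By Chebyshev's inequality we can fix $\psi$ with $|\psi^{-1}(i)|\le(1-\frac34\theta)n/r$ for all $i$.

Let $F$ be the spanning subgraph of $H'$ formed by the monochromatic edges and the edges between different intervals. All other edges are mapped to edges of tiles. There are at most $m\beta\Delta n$ edges between intervals. So, with $L=a+8$,
\[
\Phi_L(F)\le2m\beta\Delta n.
\]

\smallskip\noindent\emph{Repair.}
As long as $\mad(F)>L+2$, take a vertex $u$ as in Lemma~\ref{lem:excess}(ii). Every vertex of $R$ has at most $ar/\Delta$ non-neighbours, counting itself. By averaging, some $i\in[r]$ satisfies $i\psi(w)\notin E(R)$ for at most $a$ neighbours $w$ of $u$ in $H'$. Redefine $\psi(u)=i$, and replace the edges of $F$ at $u$ by the edges to these neighbours.

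After each step, $\psi$ is still a homomorphism from $H'\setminus F$ to $R$. By Lemma~\ref{lem:excess}, removing the old edges at $u$ together with $u$ lowers $\Phi_L(F)$ by at least $L+4$. Putting $u$ back with at most $a\le L$ edges raises it by at most $L$. Hence the process stops after at most $m\beta\Delta n$ steps.

At the end, $\mad(F)\le a+10$ and $|\psi^{-1}(i)|\le|V_i|$ for all $i$. The homomorphism $\psi\colon H'\setminus F\to R$ is $\xi$-local, as witnessed by the set of moved vertices.

\smallskip\noindent\emph{Embedding.}
Lemma~\ref{lem:embed} gives an $O(1/n)$-spread embedding of $H'\setminus F$ into $G$. Extend it by a uniformly random bijection from $Z$ to the unused vertices. As $|Z|\ge\theta n$, the extension is still $O(1/n)$-spread. It embeds $H\setminus F^*$, where $F^*$ consists of $F$ and all edges meeting $Z$. The set $Z$ is independent and every vertex has at most one neighbour in it. Hence $\mad(F^*)\le\mad(F)+2\le a+12$, as required.
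\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} loses a factor $\log n$, so it does not supersede the results of~\cite{ADRRS,HMT}, which are sharp up to a constant. We do not know whether this factor can be removed from part (b) for every $H$.

The bandwidth condition cannot be dropped from Theorem~\ref{thm:main}. A bipartite expander has $q_2=0$, but it need not embed into two cliques that overlap in a few vertices. However, the proof restricts only the edges embedded in $G$. Theorem~\ref{thm:spread} and Lemma~\ref{lem:transfer} show that $p\ge Cq(F)\log n$ suffices for $H_0\cup F$ whenever $H_0\in\cH(n,\Delta,\beta)$ is $(k+1)$-colourable and $F$ is \emph{any} graph on the same vertex set. It would be interesting to know whether Theorem~\ref{thm:alpha} holds, with some absolute constant in place of $15$, without the bandwidth condition.

Finally, we have not determined the exact exponent in Theorem~\ref{thm:alpha}. By Corollary~\ref{cor:dens}(ii), clique factors are the hardest graphs in $\cH(n,\Delta,\beta)$, up to a logarithm, when $\alpha$ is just above $\frac k{k+1}$ and $\Delta>k$. This is not true for all $\alpha$. Let $\Delta\ge6$ be even, let $B$ be a $\Delta$-regular graph on $\Delta+4$ vertices, and let $\frac2{\Delta+1}<\alpha<\frac3{\Delta+4}$. The threshold for a $K_{\Delta+1}$-factor is then $n^{-2/(\Delta-1)}$, by~\cite{HMT}.

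Now take the graph $G$ from the proof of Proposition~\ref{prop:clique}. In a $B$-factor of $G\cup G(n,p)$, linearly many copies of $B$ have at least $\Delta+2$ vertices in $I$. Any $\Delta+2$ vertices of $B$ span at least $\Delta^2/2$ edges. So a $B$-factor requires $p=\Omega(n^{-2(\Delta+1)/\Delta^2})$, which is polynomially larger.

\end{document}
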